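\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\LIS}{\mathrm{LIS}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Os}{\mathcal{O}_*}
\newcommand{\dW}{d_{\mathcal N}}
\newcommand{\eps}{\varepsilon}

\title{Random permutations sampled from a ridge:\\ Gaussian and non-Gaussian longest increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fluctuations of the longest increasing subsequence among $N$ points sampled from a \emph{ridge}, that is, a measure on the unit square which is invariant along the diagonal and has a unimodal cross-section. No regularity is assumed, and the ridge may depend on $N$. Whenever the mean $\ell$ is large and sublinear, we determine the variance up to universal constants. It is always at least of order $\ell^{2/3}$, as for uniform permutations, and the length is asymptotically normal if and only if the variance is of larger order than $\ell^{2/3}$. We also treat densities with a power-law singularity of exponent $\alpha$ along the diagonal, without invariance. The limit is Gaussian for divergences ($-1<\alpha<0$) and for cusps ($0<\alpha<2$), with explicit variance exponents, and the Gaussian phase ends at $\alpha=2$. The proofs rest on a localization width defined through the growth speed of the model itself.
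\end{abstract}

\section{Introduction}

\subsection{Random permutations sampled from a ridge}

A \emph{pre-permuton} is a probability measure $\mu$ on $[0,1]^2$ with atomless marginals. Draw $N$ independent points from $\mu$ and read the ranks of their heights from left to right. This gives a random permutation $\mathrm{Sample}_N(\mu)$, called locally uniform when $\mu$ has a density \cite{Sjo23}; see \cite{BFW26} for a survey. We write $\LIS_N$ for the length of its longest increasing subsequence, which is the largest number of sampled points on an up-right path.

This paper is about measures which favor the diagonal $\Delta=\{x=y\}$. We call a pre-permuton $\mu$ a \emph{ridge} if it is the restriction to $[0,1]^2$ of a measure on the plane of the form
\begin{equation}\label{ridge}
\bar\mu=f(y-x)\,dx\,dy+p\,\lambda_\Delta .
\end{equation}
Here $p\ge0$, $\lambda_\Delta$ is the image of Lebesgue measure under $t\mapsto(t,t)$, and $f\ge0$ is integrable, vanishes outside $[-1,1]$, and is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. Examples are the uniform measure on the square or on a diagonal band, the densities proportional to $|x-y|^\alpha$ with $-1<\alpha<0$, and mixtures of these with mass on $\Delta$.

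\subsection{Fluctuations of the longest increasing subsequence}

For the uniform measure, $\LIS_N\sim2\sqrt N$ \cite{LS77,VK77}, and the fluctuations belong to the Kardar--Parisi--Zhang (KPZ) class.

\begin{theorem}[\cite{BDJ99}]
If $\mu$ is uniform, then $N^{-1/6}(\LIS_N-2\sqrt N)$ converges to the GUE Tracy--Widom law, in distribution and with all moments.
\end{theorem}

In particular the variance has the order of the mean to the power $2/3$. For non-uniform measures, most results concern the first order. Deuschel and Zeitouni \cite{DZ95} found the limit of $\LIS_N/\sqrt N$ for positive $C^1$ densities, and the Luce permutons were recently treated in \cite{BD26}. Dubach showed that a divergence of the density can change the growth exponent.

\begin{theorem}[\cite{Dub23}]\label{Dubach}
Let $-1<\alpha<0$. If the density of $\mu$ is continuous off $\Delta$ and is of order $|x-y|^\alpha$ near $\Delta$, then $\E[\LIS_N]$ has order $N^{1/(\alpha+2)}$ up to logarithmic factors.
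\end{theorem}

That paper asks whether the logarithmic factors are needed, and it controls the fluctuations only through general concentration inequalities.

Gaussian fluctuations have been found in a few particular models where the optimal path is held near $\Delta$. Dey, Joseph and Peled \cite{DJP24} restrict a Poisson process in $[0,n]^2$ to a band of width $n^\gamma$ with $\gamma<2/3$, and obtain a central limit theorem with variance $n^{1-\gamma/2+o(1)}$. Basu, Sidoravicius and Sly \cite{BSS14} prove that any positive density of extra points on $\Delta$ increases the constant $2$, and they indicate without a detailed proof that the limit law is then Gaussian. Basu and Bhatnagar \cite{BB17} prove a central limit theorem for Mallows permutations with a fixed parameter.

Our aim is to decide, for all ridges at once, how large the fluctuations are and when they are Gaussian.

\section{Our results}

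\subsection{Some notation}

For a random variable $X$, let $\dW(X)$ be the $L^1$-Wasserstein distance between $(X-\E X)/\sqrt{\Var X}$ and a standard normal variable. We call $X_N$ \emph{asymptotically normal} if its standardized version converges in law to a standard normal variable. We write $X=\Os(b)$ if for every $k\ge1$ there is a constant $C_k$ with $\|X\|_k\le C_kb$. Constants in $\cO$, $\Theta$ and $\Os$ never depend on $N$ or on a position along $\Delta$.

\subsection{A dichotomy for all ridges}

Let $\mu$ be a ridge and fix $N$. Consider a Poisson process of intensity $N\bar\mu$. By superadditivity, the expected size of its largest increasing subset in $[0,t]^2$, divided by $t$, increases to a limit in the sense that
\[
v:=\lim_{t\to\infty}\frac1t\,\E\big[\LIS\text{ in }[0,t]^2\big]=\sup_{t>0}\frac1t\,\E\big[\LIS\text{ in }[0,t]^2\big]\in(0,\infty).
\]
We call $v$ the \emph{speed}. Let $g(w):=\inf\{c\ge0:\Leb\{f>c\}\le w\}$ be the decreasing rearrangement of $f$. The \emph{localization width} is
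\begin{equation}\label{width}
w_*:=\inf\Big\{w>0:\ 2\sqrt{Ng(w)}+\frac Kw\le v\Big\},
\end{equation}
where $K$ is a large universal constant, fixed in Lemma~\ref{lem_drift}. The term $2\sqrt{Ng(w)}$ bounds the speed of paths that avoid the densest band of width $w$, and $1/w$ is the order of the speed lost by staying inside such a band.

\begin{theorem}\label{main}
There is a universal constant $C_0$ with the following property. Let $\mu$ be a ridge, and suppose that $\ell:=\E[\LIS_N]$ satisfies $C_0\le\ell\le N/C_0$. Then, with universal implied constants,
\begin{align}
\Var(\LIS_N)&=\Theta\Big(\ell^{2/3}+\sqrt{\ell/w_*}\Big),\label{main_var}\\
\dW(\LIS_N)&=\cO\bigg(\Big(\frac{\ell^{2/3}}{\Var(\LIS_N)}\Big)^{3/4}+\Big(\frac\ell N\Big)^{1/4}\bigg).\label{main_BE}
\end{align}
Moreover, for any sequence of ridges $\mu_N$ with $\ell\to\infty$ and $\ell=o(N)$, the following are equivalent:
\begin{enumerate}
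\item[(i)] $\LIS_N$ is asymptotically normal;
\item[(ii)] $\Var(\LIS_N)/\ell^{2/3}\to\infty$;
\item[(iii)] $w_*=o(\ell^{-1/3})$.
\end{enumerate}
\end{theorem}

So no ridge fluctuates less than the KPZ relation allows, and every ridge that fluctuates more is Gaussian. Here are two examples.

Let $\mu_N$ be uniform on the band $|x-y|\le b$, with $Nb\to\infty$. Then $\ell=\Theta(\sqrt{N/b})$ and $w_*=2b$. The variance has order $(N/b)^{1/3}+N^{1/4}b^{-3/4}$, and the limit is normal exactly when $b=o(N^{-1/5})$. This removes the $o(1)$ from the variance exponent of \cite{DJP24} and covers all widths.

Next, let $\mu_N$ put mass $\lambda/\sqrt N$ on $\Delta$, with $\lambda>0$ fixed, and be uniform otherwise. By \cite[Theorem 1]{BSS14}, $v\ge(2+c)\sqrt N$ for some $c>0$ and all large $N$, so $w_*=\Theta(N^{-1/2})$. Hence the variance is $\Theta(\sqrt N)$ and the limit is normal, as indicated in that paper.

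\subsection{Power-law singularities}

For power laws the width can be computed, and invariance along $\Delta$ is no longer needed. Below, $\mu$ is fixed and has density $\rho$. Our first statement covers the densities of Theorem~\ref{Dubach}.

\begin{theorem}\label{divergent}
Let $-1<\alpha<0$ and $\gamma:=1/(\alpha+2)$. Suppose that $\rho$ is bounded outside each neighborhood of $\Delta$, and that $\rho(x,y)=\Theta(|x-y|^\alpha)$ as $|x-y|\to0$. Then $\LIS_N$ is asymptotically normal, and
\[
\E[\LIS_N]=\Theta(N^\gamma),\qquad \Var(\LIS_N)=\Theta(N^\gamma).
\]
Suppose moreover that $\rho(x,y)=(a(x)+o(1))|x-y|^\alpha$ uniformly as $|x-y|\to0$, with $a$ continuous and positive. Then, for constants $\kappa_\alpha,\kappa'_\alpha\in(0,\infty)$ depending only on $\alpha$,
\[
\E[\LIS_N]\sim\kappa_\alpha N^\gamma\int_0^1a(t)^\gamma dt,\qquad \Var(\LIS_N)\sim\kappa'_\alpha N^\gamma\int_0^1a(t)^\gamma dt .
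\]
\end{theorem}

The Gaussian phase extends to bounded densities, and even to some $C^1$ densities. In this range it is visible only beyond the first order.

\begin{theorem}\label{cusp}
Let $\alpha,\rho_0>0$. Suppose that the supremum of $\rho$ outside each neighborhood of $\Delta$ is less than $\rho_0$, and that $\rho_0-\rho(x,y)=\Theta(|x-y|^\alpha)$ as $|x-y|\to0$.
\begin{enumerate}
\item[(a)] If $\alpha<2$, then $\LIS_N$ is asymptotically normal, and
\[
2\sqrt{\rho_0N}-\E[\LIS_N]=\Theta\big(N^{\frac1{2\alpha+2}}\big),\qquad\Var(\LIS_N)=\Theta\big(N^{\frac{\alpha+2}{4\alpha+4}}\big).
\]
The same holds if the hypotheses are only satisfied on $\{y<x\}$, provided that $\sup_{y>x}\rho<\rho_0$.
\item[(b)] If $\alpha>2$, then $(\rho_0N)^{-1/6}(\LIS_N-2\sqrt{\rho_0N})$ converges in law to the GUE Tracy--Widom distribution.
\end{enumerate}
\end{theorem}

Part (b) is a direct consequence of known results, and we include it to complete the picture. For a ridge with $\alpha=2$, the bound $v\le2\sqrt{\rho_0N}$ gives $w_*\ge cN^{-1/6}$. By Theorem~\ref{main}, the variance is then $\Theta(N^{1/3})$ and $\LIS_N$ is not asymptotically normal.

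The case $\alpha=1$ appears as soon as the optimal path is pressed against a curved boundary.

\begin{corollary}\label{domain}
Let $\varphi$ be a $C^2$ bijection of $[0,1]$ with $\varphi'>0$ and $\varphi''>0$. Let $\mu$ be uniform on $D=\{0\le y\le\varphi(x)\}$, and put $Z=\int_0^1\sqrt{\varphi'}$. Then $\LIS_N$ is asymptotically normal, with mean $2Z\sqrt{N/\Leb(D)}-\Theta(N^{1/4})$ and variance $\Theta(N^{3/8})$.
\end{corollary}

\subsection{Discussion}

\noindent\textit{Scope.}
Some unimodality is needed in Theorem~\ref{main}. Place two copies of a density from Theorem~\ref{divergent} in the north-west and south-east quarters of the square. The Poissonized length is then the maximum of two independent asymptotically normal variables, so it has a large variance and is not normal.

The width $w_*$ is implicit, since it involves $v$. It can be estimated from the inequality $v\ge2\sqrt{Ng(w)}-C/w$, which holds for all $w$ (see Lemma~\ref{lem_ridge}), and from $v\le2\sqrt{N\sup f}$ when $p=0$. We do not expect an elementary formula in general. Already for a weak defect on $\Delta$, estimating $w_*$ amounts to a quantitative form of the slow bond problem \cite{BSS14,SSZ21}.

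\medskip\noindent\textit{What is not proved.}
When the conditions of Theorem~\ref{main} fail, we show that the limit cannot be normal, but we do not identify it. We obtain only orders of magnitude in Theorem~\ref{cusp}(a), and the constants $\kappa_\alpha,\kappa'_\alpha$ are not explicit. We do not treat the densities of \cite{Dub23} which diverge at a single point.

\subsection{Proof method and organization of the paper}

We work with Poisson processes. Section~\ref{sec_strip} gathers estimates for a homogeneous process in a strip. They are variants of the parallelogram estimates of \cite{BSS14}, and the chaining argument is taken from there.

Section~\ref{sec_confined} proves a central limit theorem for any process confined to a strip. The key point is that forcing the path through a given point of $\Delta$ has a cost which does not grow with the length of the path. We then use repeated bisection, a scheme which we borrow from Chatterjee and Dey \cite{CD13}; see also \cite{DJP24}.

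Section~\ref{sec_ridges} contains the main new step, which is that every ridge is confined at the width $w_*$. We know nothing about the ridge inside this strip beyond monotonicity, so no comparison with a homogeneous process gives an upper bound there. Instead, the definition \eqref{width} supplies the bound on average through superadditivity, and a renewal argument upgrades it to all moments. Section~\ref{sec_power} treats power laws.

\section{Bounds on LIS in a homogeneous strip}\label{sec_strip}

\subsection{Preliminaries}

The point $(x,y)$ has \emph{time} $t=(x+y)/2$ and \emph{offset} $s=y-x$. We put $z(t)=(t,t)$. A \emph{strip of width $w$} is a set $\{s\in I\}$, where $I$ is a closed interval of length $w$. A \emph{path} is a continuous curve, parametrized by time, along which both coordinates are non-decreasing.

Given a Poisson process $\Pi$ of intensity $\nu$, the \emph{weight} of a path is the number of points of $\Pi$ on it, its starting point excluded. For $p\preceq q$ in the coordinatewise order, $L(p,q)$ is the largest weight of a path from $p$ to $q$. It depends only on the points with time in $(t_p,t_q]$, and $L(p,r)\ge L(p,q)+L(q,r)$. We abbreviate $L:=L(z(0),z(1))$. We often use the fact that an inequality between two intensities on a set gives a coupling in which one process contains the other on that set.

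Suppose that $\nu=\theta^2\Leb$, and let $a$ be $\theta$ times the square root of the area of the rectangle with corners $p$ and $q$. We use three known facts.
\begin{enumerate}
\item[(F1)] $\E L(p,q)\le2a$, and $\P\big(|L(p,q)-2a|\ge u(1+a)^{1/3}\big)\le Ce^{-cu}$ for all $u\ge0$. See \cite{Sep98,BDJ99,LMR02} and the summary in \cite[Section 1.2]{BSS14}.
\item[(F2)] As $a\to\infty$, $a^{-1/3}(L(p,q)-2a)$ converges with all moments to the GUE Tracy--Widom law \cite{BDJ99}. This law has negative mean and full support.
\item[(F3)] Let $\theta=1$, $h:=t_q-t_p\ge C$, $|s_q-s_p|\le h$ and $u\ge C$. With probability at least $1-e^{-cu}$, some path of weight $L(p,q)$ stays within offset distance $uh^{2/3}$ of the segment $[p,q]$. For $s_p=s_q$ this is \cite[Theorem 11.1]{BSS14}. The maps $(x,y)\mapsto(bx,y/b)$ give the general case.
\end{enumerate}

The next lemma lets us return to a fixed number of points.

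\begin{lemma}\label{lem_depois}
Let $\mu$ be a pre-permuton, and let $\nu=N\mu$ on $[0,1]^2$. There is a coupling such that $\|\LIS_N\|_k\le2\|L\|_k$ for all $k\ge1$, and
\[
\|L-\LIS_N\|_2^2=\cO\big(1+\|L\|_4^2/N\big).
\]
\end{lemma}

\begin{proof}
Take an i.i.d.\ sequence of points and set $L=\LIS_M$, where $M$ is an independent Poisson variable of mean $N$. The first claim follows from $\P(M\ge N)\ge1/2$.

Condition on $M$ and on the set of the first $\max(M,N)$ points, and choose a largest increasing subset of this set. The points missing from the smaller sample form a uniform subset of size $|M-N|$. So $|L-\LIS_N|$ is bounded by a hypergeometric variable of mean $m\le(L+\LIS_N)|M-N|/N$. Its second moment is at most $m+m^2\le1+2m^2$. We conclude by the Cauchy--Schwarz inequality and $\|M-N\|_4=\cO(\sqrt N)$.
\end{proof}

\subsection{Uniform estimates in a strip}

To a number $\theta\ge0$ and a strip $S$ of width $w$ we attach
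\begin{equation}\label{scales}
\sigma:=\sqrt{1+\theta w},\qquad\tau:=\sigma w .
\end{equation}
At intensity $\theta^2$, a longest path needs a time of order $\tau$ to cross $S$, and over that time its weight fluctuates by about $\sigma$. Note that $\theta\tau\le\sigma^3$.

The \emph{centered weight} of a path is its weight minus $2\theta$ times its duration. Let $Y(p,q)$ be its maximum over the paths from $p$ to $q$, and let $Y^S(p,q)$ be the maximum over those that stay in $S$. For a time interval $J$, define
\begin{align*}
X(J)&:=\sup\{Y(p,q):\ p\preceq q\text{ in }S,\ t_p,t_q\in J\},\\
V(J)&:=\sup\{(-Y^S(p,q))_+:\ p,q\in S,\ t_p,t_q\in J,\ t_q-t_p\ge\tau\}.
\end{align*}
Both are non-negative. Since $\tau\ge w$, the points in the definition of $V(J)$ are comparable.

\begin{lemma}\label{lem_strip}
Let $\nu=\theta^2\Leb$ and $B\ge3$. The constants below depend only on $B$.
\begin{enumerate}
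\item[(a)] If $|J|\le B\tau$, then $V(J)=\Os(\sigma)$.
\item[(b)] If $|J|\le m\tau$ with $m\ge1$, then $X(J)=\Os(\sqrt m\,\sigma)$.
\item[(c)] Let $u\ge1$, and let $p,q\in S$ satisfy $3\tau\le t_q-t_p\le B\tau$. If $\theta w$ is large enough in terms of $u$ and $B$, then $\P(Y^S(p,q)\ge u\sigma)\ge\exp(-Cu^{3/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\theta w$ is bounded, then $V(J)\le2\theta B\tau$ is bounded. So we may rescale to $\theta=1$ and assume that $w$ is large.

We first consider a single pair $p,q$ with $t_q-t_p=\Theta(h)$ and $|s_q-s_p|=\cO(h^{2/3})$, where $h$ is large. We claim that some path from $p$ to $q$ stays within $h^{2/3}/2$ of $[p,q]$ and has centered weight at least $-\Os(h^{1/3})$. Let $C\le m\le h^{2/3}$ be an integer, and cut $[p,q]$ into $m$ equal pieces. On each piece, apply (F1) with $u=m^{1/3}$ and (F3) with $u=cm^{2/3}$. Outside an event of probability $Cme^{-cm^{1/3}}$, the longest paths of the pieces concatenate to an admissible path of weight at least
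\[
2\sqrt{(t_q-t_p)^2-(s_q-s_p)^2/4}-Cmh^{1/3}\ge2(t_q-t_p)-C'mh^{1/3}.
\]
The loss never exceeds $2(t_q-t_p)=\cO(h)$, which takes care of $m>h^{2/3}$. This proves the claim.

Now put $h_j=2^{-j}\tau/10$, so that $h_0^{2/3}\le w/4$. Let $G_j$ be the set of points of $S$ whose time lies in $h_j\mathbb Z$, whose offset lies in $h_j^{2/3}\mathbb Z$, and which are at offset distance at least $h_j^{2/3}$ from the boundary of $S$. To $p\in S$ attach $p_j\in G_j$, with time in $[t_p+2h_j,t_p+3h_j)$ and offset within $2h_j^{2/3}$ of $s_p$. Stop at the last level $j_*$ for which $h_{j_*}$ exceeds a large constant. Attach points $q_j$ to $q$ in the same way, backwards in time. We join $p$ to $q$ through
\[
p,\ p_{j_*},\dots,\ p_0,\ q_0,\dots,\ q_{j_*},\ q .
\]
The first and last steps lose $\cO(1)$. The claim applies with $h=h_j$ to the steps $(p_{j+1},p_j)$ and $(q_j,q_{j+1})$, and with $h=h_0$ to $(p_0,q_0)$. The resulting paths stay in $S$. There are $\cO(4^j)$ possible steps at level $j$, so their largest loss has $L^k$ norm $\cO(4^{j/k}2^{-j/3}\sigma)$. This is summable in $j$ when $k>6$.

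\smallskip
(b) We may assume that $m$ is an integer and $J=[0,m\tau]$. Let $o_i$ be the point of time $i\tau$ on the middle line of $S$. For $p\preceq q$ in $S$ with times in $J$,
\[
Y(p,q)\le Y(o_{-2},o_{m+2})-Y(o_{-2},p)-Y(q,o_{m+2}).
\]
If $t_p\in[i\tau,(i+1)\tau]$, then $Y(o_{-2},p)\ge Y(o_{-2},o_{i-1})-V([(i-1)\tau,(i+1)\tau])$. The last term is treated symmetrically. By (F1) and (a), all the variables in these bounds are $\Os(m^{1/3}\sigma)$. Taking the maximum over $i$ multiplies their $L^k$ norms by $\cO(m^{1/k})$, which is enough when $k\ge6$.

\smallskip
(c) Use the first and last $\tau$ units of time to join $p$ and $q$ to the middle line of $S$. By (a), each connection loses at most $C\sigma$ with probability at least $1/2$. Cut the remaining segment into $m$ equal pieces, each of which has $a=\Theta(\sigma^3/m)$. By (F2), if $\theta w$ is large given $m$, each piece has centered weight at least $a^{1/3}$ with probability at least $2c_0$, where $c_0>0$ is universal. By (F3), if $m$ is large, one of its longest paths stays in $S$ with probability at least $1-c_0$. By independence,
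\[
\P\big(Y^S(p,q)\ge(cm^{2/3}-2C)\sigma\big)\ge c_0^m/4 .
\]
Take $m$ to be a large multiple of $u^{3/2}$.
\end{proof}

\section{Study of confined processes}\label{sec_confined}

\subsection{Hypotheses and statement}

Let $\nu$ be a locally finite intensity on the plane which charges no horizontal or vertical line and no line of constant time. Fix $\theta\ge0$ and a strip $S\supset\Delta$ of width $w$. Let $T\in[3\tau,6\tau]$ be such that $n:=1/T$ is an integer. We say that $\nu$ is \emph{confined} if, for some constant $A$:
\begin{enumerate}
\item[(H1)] $\nu\ge(\theta-A/w)_+^2\Leb$ on $S$, and $\nu\le\theta^2\Leb$ off $S$;
\item[(H2)] $\nu([t,t+r]^2)\ge(r/w)^2/A$ for all $t$ and all $r\le w$;
\item[(H3)] $X(J)=\Os(\sigma)$ for every interval $J$ of length $2T$;
\item[(H4)] $\E\,Y(z(t),z(t+T))\ge\sigma$ for all $t$.
\end{enumerate}
In this section, constants depend only on $A$ and on those in (H3). We write $z_i=z(iT)$, $L_{ij}=L(z_i,z_j)$ and $D_i=Y(z_i,z_{i+1})$. The variables $D_i$ are independent, and $L=L_{0n}$.

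\begin{proposition}\label{prop_clt}
If $\nu$ is confined, then
\[
\E L=2\theta+\Theta(n\sigma),\qquad\Var L=\Theta(n\sigma^2),\qquad\|L-\E L\|_4=\cO(\sqrt n\,\sigma),\qquad\dW(L)=\cO(n^{-1/4}).
\]
\end{proposition}

An \emph{excursion} is a path which has its endpoints in $S$ and otherwise avoids $S$. If $\nu\le\theta^2\Leb$ off $S$, then the points off $S$ belong to a homogeneous process of intensity $\theta^2$. Let $Z(J)$ be $1$ plus the variable $X(J)$ of that process. Every excursion with times in $J$ has centered weight at most $Z(J)$, and Lemma~\ref{lem_strip}(b) gives
\begin{equation}\label{excursion}
Z(J)=\Os(\sqrt m\,\sigma)\quad\text{whenever }|J|\le m\tau,\ m\ge1,
\end{equation}
with universal constants.

\subsection{The cost of a junction}

\begin{lemma}\label{lem_block}
If $\nu$ is confined, then $V(J)=\Os(\sigma)$ for $|J|=2T$, and $D_i=\Os(\sigma)$. Moreover, for each $u\ge1$ there is $c(u)>0$ such that $\P(D_i\ge u\sigma)\ge c(u)$.
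\end{lemma}

\begin{proof}
On $S$, the process contains a homogeneous one with parameter $\theta'=(\theta-A/w)_+$. The scales $\sigma',\tau'$ attached to $\theta'$ are at most $\sigma,\tau$, and are comparable to them. Replacing $\theta$ by $\theta'$ changes the centered weight of a path of duration $\cO(\tau)$ by $\cO(\sigma)$. So the bound on $V(J)$ follows from Lemma~\ref{lem_strip}(a). Together with (H3) it bounds $D_i$.

If $\theta w$ is large in terms of $u$, the last claim follows from Lemma~\ref{lem_strip}(c). Otherwise $\sigma$ and $\theta T$ are bounded in terms of $u$. Cut $[z_i,z_{i+1}]$ into $m=\lceil2\theta T+(u+6)\sigma\rceil$ equal segments, and consider the squares which have them as diagonals. By (H2) each square has mass at least $1/(Am^2)$. So with probability bounded below they are all occupied, and then $D_i\ge u\sigma$.
\end{proof}

\begin{lemma}\label{lem_junction}
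If $\nu$ is confined, then $0\le L_{ik}-L_{ij}-L_{jk}=\Os(\sigma)$, uniformly over all integers $i<j<k$.
\end{lemma}

\begin{proof}
Call this difference $R$, and let $\pi$ be a longest path from $z_i$ to $z_k$. Let $p$ be its last point in $S$ with time at most $(j-1)T$, and let $q$ be its first point in $S$ with time at least $(j+1)T$. Rerouting $\pi$ through $z_j$ between $p$ and $q$ gives
\[
R\le Y(p,q)-Y(p,z_j)-Y(z_j,q).
\]
Choose integers $a,b\ge1$ with $t_p\in[(j-a-1)T,(j-a)T]$ and $t_q\in[(j+b)T,(j+b+1)T]$. Put $m=\max(a,b)$ and $J_m=[(j-m-1)T,(j+m+1)T]$.

Between $p$ and $q$, the path $\pi$ consists of at most two excursions and at most one piece which joins two points of $S$ with times in $J_0=[(j-1)T,(j+1)T]$. Hence $Y(p,q)\le2Z(J_m)+X(J_0)$.

For the other two terms, join $p$ to $z_{j-a+1}$, follow the points $z_l$ up to $z_{j+b-1}$, and then go to $q$. This gives
\[
Y(p,z_j)+Y(z_j,q)\ge\sum_{l=j-a+1}^{j+b-2}D_l-2\max_{|l-j|\le m}V\big([(l-1)T,(l+1)T]\big).
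\]
The sum has $a+b-2\ge m-1$ terms, each of mean at least $\sigma$ by (H4). By the Marcinkiewicz--Zygmund and Doob inequalities, the largest deviation of such a sum from its mean, over all $a,b\le m$, is $\Os(\sqrt m\,\sigma)$. The maximum of the variables $V$ is also $\Os(\sqrt m\,\sigma)$.

With \eqref{excursion} and (H3), we have found variables $U_m=\Os(\sqrt m\,\sigma)$ such that $R\le\sup_{m\ge1}(U_m-(m-1)\sigma)$. For $u\ge1$ and any $\kappa>2$, Markov's inequality yields
\[
\P(R>u\sigma)\le\sum_{m\ge1}\frac{C_\kappa\,m^{\kappa/2}}{(u+m-1)^{\kappa}}=\cO(u^{1-\kappa/2}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop_clt}}

For $m$ a power of $2$, cut $[0,n]$ into consecutive intervals $[i,j]$ of length $m$, the last one being possibly shorter. Let $\Sigma_m$ be the sum of the corresponding variables $L_{ij}$. Thus $\Sigma_m=L$ for $m\ge n$.

For $m<n$, the difference $\Sigma_{2m}-\Sigma_m$ is a sum of at most $n/m$ junction costs. These depend on disjoint time intervals, so they are independent, and they are $\Os(\sigma)$ by Lemma~\ref{lem_junction}. Summing over the scales $m,2m,4m,\dots$ we get
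\begin{equation}\label{bisect}
0\le\E[L-\Sigma_m]=\cO(n\sigma/m),\qquad\big\|L-\Sigma_m-\E[L-\Sigma_m]\big\|_4=\cO\big(\sigma\sqrt{n/m}\big).
\end{equation}
We have $\Sigma_1=2\theta+\sum_{i<n}D_i$. So \eqref{bisect} with $m=1$, Lemma~\ref{lem_block} and (H4) give the estimates on $\E L$ and on $\|L-\E L\|_4$. The same argument on a subinterval shows that
\begin{equation}\label{fourth}
\|L_{ij}-\E L_{ij}\|_4=\cO\big(\sigma\sqrt{j-i}\big).
\end{equation}

We now bound the variance from below. For $0\le i<n$, Lemma~\ref{lem_junction} gives
\[
L=L_{0i}+L_{i,i+1}+L_{i+1,n}+R_i,\qquad R_i\ge0,\quad\E R_i\le C_1\sigma .
\]
Let $\mathcal F_i$ be generated by the points with time in $(iT,(i+1)T]$. The event $G_i=\{D_i\ge\E D_i+(C_1+1)\sigma\}$ belongs to $\mathcal F_i$, and $\P(G_i)\ge c$ by Lemma~\ref{lem_block}. Since $L_{0i}$ and $L_{i+1,n}$ are independent of $\mathcal F_i$ and $R_i\ge0$, we have $\E[L\mid G_i]\ge\E L+\sigma$. The $\mathcal F_i$ are independent, so Bessel's inequality gives
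\[
\Var L\ge\sum_{i<n}\Var\big(\E[L\mid\mathcal F_i]\big)\ge cn\sigma^2 .
\]

For the last claim we may assume that $n$ is large. Take $m=\Theta(\sqrt n)$. By \eqref{bisect}, the standardized versions of $L$ and $\Sigma_m$ are at $L^2$ distance $\cO(m^{-1/2})$, and $\Var\,\Sigma_m=\Theta(n\sigma^2)$. The variable $\Sigma_m$ is a sum of $\cO(n/m)$ independent terms. By \eqref{fourth}, their centered third absolute moments are $\cO(m^{3/2}\sigma^3)$. The $L^1$ Berry--Esseen bound \cite[Chapter 4]{CGS11} states that $\dW$ of a sum of independent terms is at most a constant times the sum of these moments, divided by the cube of the standard deviation. Thus $\dW(\Sigma_m)=\cO(\sqrt{m/n})$, and $\dW(L)=\cO(n^{-1/4})$.\qed

\section{Study of general ridges}\label{sec_ridges}

In this section $\mu$ is a ridge and $\nu=N\bar\mu$. This intensity is invariant under translations along $\Delta$, and $\E L(z(0),z(t))\le vt$ for all $t$. To each $w\in[K/v,w_*]$ we attach
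\begin{equation}\label{theta}
\theta:=\frac12\Big(v-\frac Kw\Big)\ge0,
\end{equation}
together with the scales $\sigma,\tau$ of \eqref{scales}. Note that $w_*\ge K/v$.

\subsection{Every ridge is confined}

\begin{lemma}\label{lem_ridge}
Let $w\in[K/v,w_*]$. There is a strip $S\supset\Delta$ of width $w$ such that $\nu\ge\theta^2\Leb$ on $S$ and $\nu\le(\theta+(K+C)/w)^2\Leb$ off $S$, where $C$ is universal. If $w=w_*$, then $\nu\le\theta^2\Leb$ off $S$. Moreover, $X(J)=\Os(\sigma)$ whenever $|J|\le B\tau$, with constants depending only on $B$ and $K$.
\end{lemma}

\begin{proof}
By unimodality, for each level $c$ with $g(w+)\le c\le g(w-)$, there is a closed interval of length $w$ containing $0$ such that $f\ge c$ almost everywhere inside it and $f\le c$ almost everywhere outside it. If $w=w_*$, the definition \eqref{width} shows that $c=\theta^2/N$ is such a level.

If $w<w_*$, take $c=g(w)$ and put $\theta'=\sqrt{Ng(w)}$. Then $\theta'>\theta$ by \eqref{width}. Apply Lemma~\ref{lem_strip}(a) with parameter $\theta'$ to two points of $\Delta$ at time distance $\tau'=\sigma'w$. It gives $v\ge2\theta'-C\sigma'/\tau'=2\theta'-C/w$, whence the bound off $S$.

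We turn to $X(J)$, and first bound its mean. Let $o$ and $o'$ be the points of $\Delta$ which lie $\tau$ units of time before and after $J$, and let $J'=[t_o,t_{o'}]$. Any path between two points of $S$ with times in $J$ can be extended to $o$ and $o'$. Hence
\begin{equation}\label{extend}
X(J)\le Y(o,o')+2V(J').
\end{equation}
We have $\E Y(o,o')\le(v-2\theta)|J'|=K|J'|/w=\cO(\sigma)$. Also $V(J')=\Os(\sigma)$, by Lemma~\ref{lem_strip}(a) and the lower bound on $S$. So there is $x=\Theta(\sigma)$ with $\P(X(J)\ge x)\le1/2$.

Call a path \emph{heavy} if its endpoints lie in $S$ and its centered weight is at least $x$. Let $H$ be the largest number of heavy paths whose time intervals lie in $J$ and have disjoint interiors. Starting from the left end of $J$, stop at the first time by which a heavy path has appeared, and repeat from there. By the strong Markov property in time and translation invariance, each search ends within time $|J|$ with conditional probability at most $1/2$. Therefore $\P(H\ge k)\le2^{-k}$.

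Let $Z\ge0$ bound the centered weight of all excursions with times in $J$. By the bound off $S$ and Lemma~\ref{lem_strip}(b), we can take $Z=\Os(\sigma)$. Now follow any path between two points of $S$ with times in $J$. Cut it each time it is in $S$ and has gained a centered weight of at least $x$ since the previous cut. Just before a cut, the gain can only have jumped through one Poisson point or one excursion. So each completed piece is heavy and has centered weight at most $x+Z+1$, while the remainder has centered weight less than $x$. Hence
\[
X(J)\le(H+1)(x+Z+1)=\Os(\sigma).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_drift}
There is a universal choice of $K$ such that, for $w=w_*$ and any $T\in[3\tau,6\tau]$, hypotheses (H1)--(H4) hold with universal constants.
\end{lemma}

\begin{proof}
Lemma~\ref{lem_ridge} gives (H1) and (H3).

For (H2), let $M$ be the $\nu$-mass of $S$ per unit of time. The weight of a path is at most the number of points of $S$ in its time interval, plus its weight off $S$. So $v\le M+2\theta$, that is, $M\ge K/w$. By unimodality, for $r\le w$ the part of $S$ with $|s|\le r/2$ carries a fraction at least $r/(2w)$ of $M$. The square $[t,t+r]^2$ contains this part during a time $r/2$. Its mass is thus at least $Kr^2/(4w^2)$.

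It remains to prove (H4). The constants in this argument come only from Lemma~\ref{lem_strip} at intensity $\theta^2$, so they do not depend on $K$. Put $h=T/3\in[\tau,2\tau]$ and $J_l=[lh,(l+1)h]$. Consider a longest path from $z(0)$ to $z(mh)$. For each $l$ such that it meets $S$ during $J_l$, remove the piece between its first and last visits to $S$ during $J_l$. This piece has centered weight at most $X(J_l)$.

What remains is a family of excursions, each of which contains a multiple of $h$ in its open time interval. Suppose that one of them contains exactly $b$ such multiples, including $lh$. Then its times lie in $[(l-b)h,(l+b)h]$, so its centered weight is at most $bZ^*_l$, where
\[
Z^*_l:=\sup_{b\ge1}\frac1b\,Z\big([(l-b)h,(l+b)h]\big).
\]
This holds for each of the $b$ values of $l$, so the centered weight is at most the sum of the corresponding $Z^*_l$. By \eqref{excursion}, $\E[(Z^*_l)^4]\le C\sigma^4\sum_bb^{-2}$. Altogether,
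\[
\E\,Y(z(0),z(mh))\le m\big(\E X(J_0)+C\sigma\big).
\]
Divide by $m$ and let $m\to\infty$. The left side tends to $(v-2\theta)h=Kh/w\ge K\sigma$, so $\E X(J_0)\ge(K-C)\sigma$. As in \eqref{extend}, we have $X(J_1)\le Y(z(0),z(T))+2V([0,T])$. Hence $\E\,Y(z(0),z(T))\ge(K-C')\sigma$, and we take $K=C'+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma~\ref{lem_depois}, $v\ge\E L\ge\ell/2$, so $v$ is large. From \eqref{theta} we get $\sigma^2=1+(vw-K)/2$, and therefore
\begin{equation}\label{relations}
\sigma^2=\Theta(vw),\qquad\tau=\Theta(v^{1/2}w^{3/2}),\qquad\sigma^3=\Theta(v\tau).
\end{equation}
The scale $\tau$ is a continuous increasing function of $w$, equal to $K/v$ at $w=K/v$. Let $\tau_*$ be its value at $w_*$.

\medskip\noindent\underline{First suppose that $\tau_*\le1/6$.} Take $w=w_*$, and choose $T\in[3\tau,6\tau]$ with $n=1/T$ an integer. By Lemma~\ref{lem_drift} and Proposition~\ref{prop_clt},
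\[
\E L=2\theta+\Theta(1/w)=\Theta(v),\qquad\|L\|_4=\cO(v),\qquad\Var L=\Theta(\sigma/w)=\Theta\big(\sqrt{v/w_*}\big).
\]
By \eqref{relations}, $\Var(L)/v^{2/3}=\Theta(\tau_*^{-1/3})=\Theta(n^{1/3})$. In particular $\dW(L)=\cO\big((v^{2/3}/\Var L)^{3/4}\big)$.

\medskip\noindent\underline{Now suppose that $\tau_*>\delta$}, for some fixed $\delta\in(0,1/6]$. Constants may depend on $\delta$, and $v$ is assumed large in terms of $\delta$. Choose $w<w_*$ with $\tau=\delta$. Then $\sigma=\Theta(v^{1/3})$, and $\theta w=\sigma^2-1$ is large. Lemma~\ref{lem_ridge} bounds $L-2\theta$ from above, and Lemma~\ref{lem_strip}(a) bounds it from below, so $L-2\theta=\Os(\sigma)$. By Lemma~\ref{lem_strip}(c), for every $u\ge1$ and for $v$ large in terms of $u$,
\begin{equation}\label{heavy_tail}
\P(L-\E L\ge u\sigma)\ge\exp(-Cu^{3/2}).
\end{equation}
Consequently $\E L=\Theta(v)$, $\|L\|_4=\cO(v)$ and $\Var L=\Theta(\sigma^2)=\Theta(v^{2/3})$. As in the first case, this is also $\Theta(\sigma/w)$. Finally, $\sqrt{v/w_*}=\cO(v^{2/3})$ by \eqref{relations}.

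\medskip
Taking $\delta=1/6$, we obtain in all cases
\begin{equation}\label{poisson_result}
\Var L=\Theta\Big(v^{2/3}+\sqrt{v/w_*}\Big),\qquad\dW(L)=\cO\big((v^{2/3}/\Var L)^{3/4}\big).
\end{equation}
In the second case the last bound is trivial, since $\dW\le2$.

We now return to $N$ points. Lemma~\ref{lem_depois} gives $\|L-\LIS_N\|_2^2=\cO(1+v^2/N)$. As $v$ and $N$ are large, this implies $\ell=\Theta(v)$. With the width $w$ chosen in each case, \eqref{relations} gives
\[
\frac{v^2}{N\,\Var L}=\Theta\Big(\frac{\sigma v}N\Big)=\Theta\Big(\frac{\sigma^3}{wN}\Big).
\]
The part of $S$ inside the unit square has area at least $w/2$, so $N\ge\theta^2w/2$. If $\sigma\ge2$, this reads $N\ge c\sigma^4/w$, and the ratio above is also $\cO(1/\sigma)$. Taking the geometric mean of the two bounds, the ratio is $\cO(\sqrt{v/N})$. If $\sigma<2$, it is $\cO(v/N)$. Therefore
\begin{equation}\label{close}
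\frac{\|L-\LIS_N\|_2}{\sqrt{\Var L}}=\cO\big(\ell^{-1/3}+(\ell/N)^{1/4}\big).
\end{equation}
For $C_0$ large, \eqref{poisson_result} and \eqref{close} give \eqref{main_var}. They also give \eqref{main_BE}. Indeed $\Var L=\cO(v)$ because $w_*\ge K/v$, so the first term of \eqref{main_BE} absorbs $\ell^{-1/3}$.

It remains to prove the equivalences. By \eqref{main_var}, (ii) and (iii) are equivalent, and by \eqref{main_BE}, (ii) implies (i). Suppose that (iii) fails. Then $\tau_*>\delta$ along a subsequence, for some $\delta\in(0,1/6]$. By \eqref{heavy_tail} and \eqref{close}, along this subsequence the standardized $\LIS_N$ exceeds any fixed $u\ge1$ with probability eventually at least $\exp(-C'u^{3/2})$. For large $u$ this is incompatible with a normal limit, so (i) fails.\qed

\section{Study of power-law singularities}\label{sec_power}

Here $\nu=N\rho\,\Leb$, where $\rho$ is extended to the plane so that its hypotheses remain valid. This does not affect $L$. Once $w$ and $\theta$ are chosen, we take $T=1/\lfloor1/(3\tau)\rfloor$. In the two confined cases below, $\tau\to0$, so $T\sim3\tau$.

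\subsection{Proof of Theorem \ref{divergent}}

There are constants such that $\rho\le C_1|s|^\alpha$ everywhere, and $\rho\ge c_1|s|^\alpha$ near $\Delta$. Put $\eps=N^{-\gamma}$, so that $N\eps^{\alpha+2}=1$. For a large constant $B$, let
\[
w=B\eps,\qquad S=\{|s|\le w/2\},\qquad\theta^2=C_1N(w/2)^\alpha .
\]
Then $\theta\eps=\sqrt{C_1}(B/2)^{\alpha/2}$, and $\theta w$ and $\sigma$ do not depend on $N$.

Hypothesis (H1) holds with any $A\ge\theta w$. Hypothesis (H2) holds because $N\rho\ge c_1Nw^\alpha=\Theta(w^{-2})$ on the squares concerned. For (H3), $X(J)$ is at most the number of points with time in $J$ and offset at most $w+2|J|$ in absolute value. This is a Poisson variable with bounded mean.

For (H4), each square $[t,t+\eps]^2$ has mass at least $c_1$. Hence $\E L(z(t),z(t+T))\ge c_2T/\eps$, where $c_2>0$ does not depend on $B$. For $B$ large we have $2\theta\eps\le c_2/2$, and so
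\[
\E\,Y(z(t),z(t+T))\ge\frac{c_2T}{2\eps}\ge\frac{3c_2B}2\,\sigma\ge\sigma .
\]
Proposition~\ref{prop_clt} applies with $n=\Theta(N^\gamma)$. It shows that $L$ is asymptotically normal, with mean and variance $\Theta(N^\gamma)$. By Lemma~\ref{lem_depois}, $\|L-\LIS_N\|_2^2=\cO(1+N^{2\gamma-1})=o(N^\gamma)$. This proves the first part.

For the second part, let $\Lambda(r)$ denote $L(z(0),z(r))$ for the intensity $|x-y|^\alpha dx\,dy$, and let $b=\lim T/\eps$. Fix a power of two $m$, and consider a full term of $\Sigma_m$ located at time $t$. Dilate its square by the factor $a(t)^\gamma/\eps$. The side becomes $(1+o(1))mb\,a(t)^\gamma$ and the intensity becomes $(1+o(1))|x-y|^\alpha$, uniformly in $t$. The term is bounded by a Poisson variable with bounded mean. So its mean and variance differ from those of $\Lambda(mb\,a(t)^\gamma)$ by $o(1)$. Summing over the terms,
\begin{equation}\label{riemann}
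\eps\,\E\Sigma_m\to\int_0^1\frac{\E\Lambda(mb\,a(t)^\gamma)}{mb}\,dt,\qquad\eps\,\Var\Sigma_m\to\int_0^1\frac{\Var\Lambda(mb\,a(t)^\gamma)}{mb}\,dt .
\end{equation}
By \eqref{bisect}, replacing $\Sigma_m$ with $L$ changes $\eps\,\E\Sigma_m$ by $\cO(1/m)$, and changes $\sqrt{\eps\Var\Sigma_m}$ by $\cO(1/\sqrt m)$.

Apply this first to the intensity $N|x-y|^\alpha$ with $N$ real, for which $L$ has the law of $\Lambda(1/\eps)$. Since $m$ is arbitrary, $\E\Lambda(r)/r$ and $\Var\Lambda(r)/r$ converge as $r\to\infty$. Their limits $\kappa_\alpha$ and $\kappa'_\alpha$ are positive and finite by Proposition~\ref{prop_clt}. Letting $m\to\infty$ in \eqref{riemann} then gives the result for general $a$.\qed

\subsection{Proof of Theorem \ref{cusp}}

(a) Put $\theta_0=\sqrt{\rho_0N}$ and $w=BN^{-1/(2\alpha+2)}$, for a large constant $B$. Thus $\sqrt N\,w^\alpha=B^{\alpha+1}/w$. Let $S=\{|s|\le w/2\}$, or $S=\{-w\le s\le0\}$ in the one-sided case. There are constants $c_1,C_1$, independent of $B$, such that for large $N$
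\[
\sqrt{N\rho}\le\theta:=\theta_0-c_1B^{\alpha+1}/w\quad\text{off }S,\qquad\theta_0-C_1\sqrt N|s|^\alpha\le\sqrt{N\rho}\le\theta_0\quad\text{on }S .
\]
This gives (H1). It also gives (H2), since $\theta_0w\to\infty$. Hypothesis (H3) follows from Lemma~\ref{lem_strip}(b) at intensity $\theta_0^2$, because $(\theta_0-\theta)T=\cO(\sigma)$.

For (H4), fix $\eta\in(0,1)$ with $C_1\eta^\alpha\le c_1/2$. Let $S'$ be obtained from $S$ by multiplying offsets by $\eta$. On $S'$ we have $\sqrt{N\rho}\ge\theta':=\theta+c_1B^{\alpha+1}/(2w)$. The scales attached to $(\theta',S')$ are asymptotic to $\eta^{1/2}\sigma$ and $\eta^{3/2}\tau$. So Lemma~\ref{lem_strip}(a) gives, with $C_\eta$ independent of $B$,
\[
\E\,Y(z(t),z(t+T))\ge2(\theta'-\theta)T-C_\eta\sigma\ge(3c_1B^{\alpha+1}-C_\eta)\sigma .
\]
This is at least $\sigma$ when $B$ is large.

Here $\sigma=\Theta(N^{\alpha/(4\alpha+4)})$ and $n=\Theta(N^{(2-\alpha)/(4\alpha+4)})$, which tends to infinity because $\alpha<2$. By Proposition~\ref{prop_clt}, $L$ is asymptotically normal, $\Var L=\Theta(N^{(\alpha+2)/(4\alpha+4)})$, and $\E L\ge2\theta=2\theta_0-\cO(1/w)$.

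For the matching upper bound on the mean, compare each term of $\Sigma_m$ with the homogeneous process of intensity $\theta_0^2$. Since $\theta_0T=\Theta(\sigma^3)$, fact (F2) shows that a full term has mean at most $2\theta_0mT-cm^{1/3}\sigma$. By (F1), the last term has mean at most $2\theta_0$ times its duration. With \eqref{bisect}, for $n\ge2m$,
\[
\E L\le2\theta_0-\frac nm\Big(\frac c2\,m^{1/3}-C\Big)\sigma .
\]
Taking for $m$ a large constant, we get $2\theta_0-\E L=\Theta(n\sigma)=\Theta(1/w)$. Lemma~\ref{lem_depois} gives $\|L-\LIS_N\|_2=\cO(1)$, which completes the proof of (a).

\smallskip
(b) Let $w=N^{-1/6}\log N$. The process is contained in a homogeneous one of intensity $\theta_0^2$. On $\{|s|\le w\}$ it contains a homogeneous one of intensity $\theta_1^2$, where $\theta_0-\theta_1=\cO(\sqrt N\,w^\alpha)=o(N^{1/6})$. By (F3), with probability tending to one, the latter process has a longest path inside this strip. We conclude by (F2) and Lemma~\ref{lem_depois}.\qed

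\subsection{Proof of Corollary \ref{domain}}

Increasing changes of the two coordinates do not affect the sampled permutation. Put $F(x)=Z^{-1}\int_0^x\sqrt{\varphi'}$, and use the coordinates $F(x)$ and $F(x')$, where $x'=\varphi^{-1}(y)$. In these coordinates the density vanishes above $\Delta$, and below $\Delta$ it equals
\[
\frac{Z^2}{\Leb(D)}\sqrt{\frac{\varphi'(x')}{\varphi'(x)}}=\frac{Z^2}{\Leb(D)}\Big(1-\Theta\big(F(x)-F(x')\big)\Big).
\]
The one-sided case of Theorem~\ref{cusp}(a) applies, with $\alpha=1$ and $\rho_0=Z^2/\Leb(D)$.\qed

\end{document}
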